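\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Pb}{\mathbb P^\beta}
\newcommand{\Qb}{\mathbb Q^\beta}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Z}{\mathcal Z_0}
\newcommand{\C}{\mathcal C^1}
\newcommand{\A}{\mathsf A}
\newcommand{\s}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Markov Uniqueness and Sharp Particle Approximation\\
for the Wasserstein Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

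\begin{document}
\maketitle

\begin{abstract}
Andres and von Renesse proved that a system of interacting Bessel processes
converges in equilibrium to the Wasserstein diffusion, provided that the
limiting Dirichlet form is Markov unique. We prove Markov uniqueness for every
$\beta>0$. We also show that the particle system converges out of equilibrium,
for quasi every starting point of the limit, and that its correlation functions
converge at the optimal rate $1/N$, uniformly in time. The proofs rest on a
Markov kernel between the two state spaces which, together with its adjoint,
contracts the Dirichlet energy.
\end{abstract}

\section{Introduction}

Let $\Pe$ be the space of probability measures on $[0,1]$ with the weak
topology, and let $d_p$ be the $p$-Wasserstein distance. For $\beta>0$ the
\emph{entropic measure} $\Pb$ is the law of the random measure whose quantile
function is $s\mapsto\gamma_{\beta s}/\gamma_\beta$, where $\gamma$ is a standard
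Gamma process. Von Renesse and Sturm \cite{vRS} showed that the integral of the
squared Wasserstein gradient against $\Pb$ defines a regular, strongly local,
recurrent Dirichlet form $\E$. The associated process $(\mu_t)$ is the
\emph{Wasserstein diffusion}. Its law $\mathbf P_\eta$ with starting point $\eta$
is determined for quasi every $\eta$, that is, outside a set of capacity zero.

For $\varphi\in C^\infty([0,1])$ with $\varphi(0)=\varphi(1)=0$ put
\begin{equation}\label{V}
V_\varphi(\mu)=\beta\langle\varphi',\mu\rangle
+\sum_{(a,b)}\Big[\frac{\varphi'(a)+\varphi'(b)}2-\frac{\varphi(b)-\varphi(a)}{b-a}\Big]
-\frac{\varphi'(0)+\varphi'(1)}2 ,
\end{equation}
where the sum runs over the gaps of the support of $\mu$. Call $f$ a
\emph{Neumann function} if $f\in C^\infty([0,1])$ and $f'(0)=f'(1)=0$. For such
$f$,
\begin{equation}\label{MP}
M_t=\langle f,\mu_t\rangle-\int_0^tV_{f'}(\mu_r)\,dr
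\quad\text{is a martingale with}\quad
[M]_t=2\int_0^t\langle (f')^2,\mu_r\rangle\,dr .
\end{equation}

Andres and von Renesse \cite{AvR} introduced an explicit reversible system of
$N-1$ particles with nearest neighbour interaction of Bessel type. They proved
that its stationary empirical measure process converges to $(\mu_t)$,
\emph{assuming} that $\E$ is Markov unique. In \cite{AvR2} they obtained the
Feller property and Markov uniqueness for the finite system. Sturm \cite{St}
constructed a different approximation, with a much less explicit invariant
density, which converges in equilibrium along $N=2^k$ without any assumption.
Neither approximation theorem gives a rate.

To our knowledge the assumption of \cite{AvR} has remained unverified. The
density theorem of Fornasier, Savar\'e and Sodini \cite{FSS} compares cylinder
functions with the metric Sobolev space, whereas Markov uniqueness concerns the
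a priori larger space defined by integration by parts. The recent essential
self-adjointness results of Dello Schiavo and Sodini \cite{DSS} are for other
measure-valued diffusions, which can be reduced to the motion of a single atom.

In this paper we prove Markov uniqueness, and by a direct argument we obtain a
stronger convergence theorem with sharp error bounds. The argument has two
steps. First, conditioning on finitely many quantiles does not increase the
energy. Second, a function of finitely many quantiles, which in general has
infinite energy, can be turned into an element of $D(\E)$ at no cost by
averaging over shifts of the grid. This gives a coupling of the two invariant
measures along which the $L^2$-distance between solutions of the two heat
equations decreases.

The conditional expectations and the generator estimate behind tightness are
taken from \cite{AvR}. The independence property of the Dirichlet process that
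we use is also central in \cite{St}. Deducing Markov uniqueness from the
equality of weak and strong Sobolev spaces, and approaching this equality by
conditioning, are classical strategies \cite{Eb,RZ}. For quantitative comparison
of forms on different Hilbert spaces through identification operators see
\cite{MNP}; we do not use that theory.

\section{Set Up and Main Results}

Fix $\beta>0$. For $N\ge2$ let
$\Sigma_N=\{0\le x_1\le\dots\le x_{N-1}\le1\}$ and, with $x_0=0$, $x_N=1$,
\[
q_N(dx)=\frac{\Gamma(\beta)}{\Gamma(\beta/N)^N}\prod_{i=1}^N(x_i-x_{i-1})^{\beta/N-1}dx,
\qquad \E^N(v,v)=\int|\nabla v|^2\,dq_N .
\]
The closure of $\E^N$ on $C^\infty(\Sigma_N)$ generates the particle system
$X^N$ of \cite{AvR}. By the main theorem of \cite{AvR2} it is a Feller process
on $\Sigma_N$, so it can be started anywhere. Put
\[
m_x=\frac1{N-1}\sum_{i=1}^{N-1}\delta_{x_i},\qquad
\mu^N_t=m_{X^N_{Nt}},\qquad \eps_N=\frac2{N-1},
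\]
and let $\mathbf P^N_x$ be the law of $(\mu^N_t)$ when $X^N_0=x$.

We discretize a measure $\eta$ in two ways. Let $g$ be its right continuous
quantile function, with $g(1)=1$. The first discretization is
$\pi_N\eta=(g(i/N))_{i=1}^{N-1}$. For the second, let $\theta$ be uniform on
$(0,1)$ and $s_j=(j-1+\theta)/N$, $1\le j\le N$. Given $\theta$, let $B_i$ be
independent $\mathrm{Beta}(\beta(1-\theta)/N,\beta\theta/N)$ variables. Denote
by $K_N(\eta,\cdot)$ the law of
\begin{equation}\label{Kdef}
x_i=(1-B_i)\,g(s_i)+B_i\,g(s_{i+1}),\qquad 1\le i\le N-1 .
\end{equation}
In both cases $d_1(m_x,\eta)\le\eps_N$, see Lemma \ref{dist}. Below,
$\Rightarrow$ applied to processes means weak convergence on $C(\R_+,\Pe)$ as
$N\to\infty$.

\begin{theorem}\label{main}
The following statements hold for every $\beta>0$.
\begin{enumerate}
\item Suppose that the laws of $X_0^N$ have uniformly integrable densities with
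respect to $q_N$, and that the law of $\mu^N_0$ converges to $\lambda$. Then
$\lambda\ll\Pb$ and $(\mu^N_\cdot)\Rightarrow\int\mathbf P_\eta\,\lambda(d\eta)$.
In particular the stationary particle system converges to the stationary
Wasserstein diffusion.
\item For $\Pb$-almost every $\eta$ we have
$\mathbf P^N_{\pi_N\eta}\Rightarrow\mathbf P_\eta$.
\item For quasi every $\eta$ we have $\mathbf P^N_x\Rightarrow\mathbf P_\eta$ in
probability when $x$ has law $K_N(\eta,\cdot)$. In particular there are
deterministic $x^N\in\Sigma_N$ with $d_1(m_{x^N},\eta)\le\eps_N$ and
$\mathbf P^N_{x^N}\Rightarrow\mathbf P_\eta$.
\end{enumerate}
\end{theorem}

For times $0\le t_1\le\dots\le t_l$ and functions $f_k:\Pe\to[-1,1]$ consider the
correlation functions
\begin{equation}\label{U}
U(\eta)=\mathbf E_\eta\prod_{k=1}^lf_k(\mu_{t_k}),\qquad
U^N(x)=\mathbf E^N_x\prod_{k=1}^lf_k(\mu^N_{t_k}).
\end{equation}

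\begin{theorem}\label{rate}
Let $1\le p<\infty$, let $f_k$ be $\ell_k$-Lipschitz for $d_p$, and put
$\ell=\sum_k\ell_k$. For all $\beta>0$, all $N\ge2$ and all times,
\begin{equation}\label{rates}
\Big|\int U^Ndq_N-\int U\,d\Pb\Big|\le \ell\,\eps_N^{1/p},\qquad
\|U^N\circ\pi_N-U\|_{L^2(\Pb)}\le\sqrt2\,\ell\,\eps_N^{1/p}.
\end{equation}
The order is optimal: for each $N$ and $p$ there is a $1$-Lipschitz function
$f_1$ for which, with $l=1$ and any $t_1$, both left hand sides are at least
$\eps_N^{1/p}/(32(1+\beta))$.
\end{theorem}

Let $L$ be the generator of $\E$, and let $\Z$ be the algebra generated by the
functions $\mu\mapsto\langle f,\mu\rangle$ with $f$ a Neumann function. Then
$\Z\subset D(L)$, and $L$ acts on $\Z$ as prescribed by \eqref{MP} and It\^o's
formula (see Section \ref{sec:MU}).

\begin{theorem}\label{MU}
For every $\beta>0$, $L$ is the only self-adjoint extension of $L|_{\Z}$ in
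$L^2(\Pb)$ which generates a sub-Markovian semigroup.
\end{theorem}

\begin{remark}
Markov uniqueness enters \cite{AvR} through the Meyers--Serrin property of $\E$,
which is Theorem \ref{MS} below. Hence the conditional results of \cite{AvR},
including Mosco convergence, hold unconditionally. Theorem \ref{MU} also shows
that the Wasserstein diffusion is, up to equivalence, the only $\Pb$-symmetric
diffusion solving \eqref{MP}: by It\^o's formula the generator of any such
process extends $L|_{\Z}$.
\end{remark}

\begin{remark}
The order $1/N$ is attained even by a fixed smooth observable. For the second
moment $f_1(\mu)=\int z^2\mu(dz)$, the formula
$\Ex\,g(s)^2=(\beta s^2+s)/(1+\beta)$ gives
$\int U\,d\Pb-\int U^Ndq_N=\beta/(6(1+\beta)N)$.
\end{remark}

\begin{remark}
Part (iii) of Theorem \ref{main} covers the starting points for which the
construction in \cite{vRS} determines the limit. We do not prove a Feller
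property for the limit, nor convergence from every initial configuration.
Essential self-adjointness of $L|_{\Z}$ and a rate for general functionals of
the path are also left open.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{rate}}

We write $\E(u)=\E(u,u)$ and $\E_N=N\E^N$. The semigroups of $\E$ and $\E_N$ are
denoted by $P_t$ and $P^N_t$; the latter is that of $(X^N_{Nt})$.

\subsection{Tightness}

\begin{proposition}\label{tight}
The family $\{\mathbf P^N_x: N\ge2,\ x\in\Sigma_N\}$ is tight on $C(\R_+,\Pe)$,
and $\omega(r):=\sup_{N,x}\mathbf E_x^N\,d_1(\mu^N_r,\mu^N_0)$ tends to $0$ as
$r\to0$.
\end{proposition}

\begin{proof}
Let $f$ be a Neumann function and $F(x)=\langle f,m_x\rangle$. Polynomials in
$F$ satisfy the Neumann condition on $\Sigma_N$, so they belong to the domain of
the generator $\mathcal L_N$ of $\E_N$, see \cite{AvR,AvR2}. As computed in
\cite{AvR},
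\[
\mathcal L_NF=\frac N{N-1}\Big[\Big(\frac\beta N-1\Big)\sum_{i=1}^N
\frac{f'(x_i)-f'(x_{i-1})}{x_i-x_{i-1}}+\sum_{i=1}^{N-1}f''(x_i)\Big].
\]
Thus $|\mathcal L_NF|\le2(\beta+1)\|f''\|_\infty+2\|f'''\|_\infty$, and also
$N|\nabla F|^2\le2\|f'\|_\infty^2$. For $|c|\le\|f\|_\infty$ it follows that
$|\mathcal L_N(F-c)^2|\le C$ and $|\mathcal L_N(F-c)^4|\le C(F-c)^2$, with $C$
depending only on $f$ and $\beta$. All these functions are continuous on
$\Sigma_N$, so by the Feller property Dynkin's formula holds at every point.
Taking $c=F(x)$ we get
\[
\mathbf E^N_x\langle f,\mu^N_r-\mu^N_0\rangle^2\le Cr,\qquad
\mathbf E^N_x\langle f,\mu^N_r-\mu^N_0\rangle^4\le C^2r^2 .
\]
The space $\Pe$ is compact and Neumann functions are dense in $C([0,1])$. So the
Markov property and Kolmogorov's criterion give continuity of paths and
tightness. The claim on $\omega$ follows from Kantorovich duality, because the
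$1$-Lipschitz functions vanishing at $0$ have finite nets of Neumann functions
of arbitrarily small radius.
\end{proof}

\subsection{Identification of the Limit}

\subsubsection{Quantile Functions}

We identify a measure with its quantile function. Then $\Pe$ becomes the compact
set $\G\subset L^2(0,1)$ of right continuous nondecreasing maps $[0,1)\to[0,1]$,
$d_p$ becomes the $L^p$-distance, and $\Pb$ becomes the law $\Qb$ of the
Dirichlet process. By \cite[Theorem 7.5]{vRS}, $\E$ is the closure of
\begin{equation}\label{E}
\E(u)=\int_\G\|\nabla u(g)\|_{L^2(0,1)}^2\,\Qb(dg)
\end{equation}
on the cylinder functions $u(g)=H(\langle h_1,g\rangle,\dots,\langle h_k,g\rangle)$
with $H\in C^1_c(\R^k)$ and $h_i\in L^2(0,1)$.

Let $\C$ be the class of bounded, continuously Fr\'echet differentiable
functions on $L^2(0,1)$ with bounded gradient. Composing $u\in\C$ with finite
rank orthogonal projections increasing to the identity gives cylinder functions
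on $\G$ which converge to $u$ boundedly and pointwise, together with their
gradients. Hence $\C$ is a core of $\E$ on which \eqref{E} holds.

\begin{lemma}\label{dist}
If $x\in\Sigma_N$ and $g(\frac{i-1}N)\le x_i\le g(\frac{i+1}N)$ for all $i$, then
$d_p(m_x,g)\le\eps_N^{1/p}$. This applies to $x=\pi_Ng$ and to \eqref{Kdef}.
\end{lemma}

\begin{proof}
The quantile function of $m_x$ equals $x_i$ on
$[\frac{i-1}{N-1},\frac i{N-1})\subset[\frac{i-1}N,\frac{i+1}N]$. There it
differs from $g$ by at most $g(\frac{i+1}N)-g(\frac{i-1}N)$. These numbers lie in
$[0,1]$ and their sum is at most $2$.
\end{proof}

Let $\s=(0=s_0<s_1<\dots<s_{n+1}=1)$ be a partition and
$\pi_\s g=(g(s_1),\dots,g(s_n))$. Under the law $q_\s$ of $\pi_\s g$, the gaps
$x_{j+1}-x_j$, with $x_0=0$ and $x_{n+1}=1$, are Dirichlet distributed with
parameters $\beta(s_{j+1}-s_j)$. Take an auxiliary Gamma process $\gamma$, with
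expectation $\Ex$. For $x\in\R^n$ and $s\in[s_j,s_{j+1})$ set
\[
D_j(s)=\frac{\gamma_{\beta s}-\gamma_{\beta s_j}}{\gamma_{\beta s_{j+1}}-\gamma_{\beta s_j}},
\qquad G_\s(x)(s)=(1-D_j(s))\,x_j+D_j(s)\,x_{j+1}.
\]
The normalized pieces $D_j$ are independent of each other and of the increments
$\gamma_{\beta s_{j+1}}-\gamma_{\beta s_j}$. Therefore $G_\s(x)$ has the
conditional law of $g$ given $\pi_\s g=x$, and
\[
\Phi_\s u(x)=\Ex\,u(G_\s(x))
\]
is the conditional expectation operator $L^2(\Qb)\to L^2(q_\s)$. Its adjoint is
$\Phi_\s^*v=v\circ\pi_\s$.

The map $G_\s$ is affine in $x$. The random functions
$\psi_j=\partial_{x_j}G_\s$, $1\le j\le n$, do not depend on $x$, and
\begin{equation}\label{psi}
\psi_j\ge0,\qquad\sum_{j=1}^n\psi_j\le1,\qquad \Ex\,\psi_j=\Lambda_j .
\end{equation}
Here $\Lambda_j$ is the piecewise linear function equal to $1$ at $s_j$ and to
$0$ at the other points of $\s$.

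Two kinds of partitions will occur. The index $N$ refers to the points $i/N$,
consistently with the notation $\pi_N$, $q_N$. The index $\theta\in(0,1)$ refers
to the $N$ interior points $s_j=(j-1+\theta)/N$.

\subsubsection{Comparison of the Dirichlet Forms}

\begin{lemma}\label{cond}
\begin{enumerate}
\item If $\s$ has mesh at most $1/N$ and $u\in\C$, then
$N\int|\nabla\Phi_\s u|^2dq_\s\le\E(u)$.
\item If $v\in C^1_b(\R^{N-1})$ and $\theta\in(0,1)$, then
$\int|\nabla\Phi_\theta(v\circ\pi_N)|^2dq_\theta\le\int|\nabla v|^2dq_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Phi_\s u$ belongs to $C^1_b(\R^n)$, and
\begin{equation}\label{dPhi}
\partial_j\Phi_\s u(x)=\Ex\int_0^1\psi_j(s)\,\nabla u(G_\s(x))(s)\,ds .
\end{equation}
We apply the Cauchy--Schwarz inequality to the expectation and the integral
\emph{together}. Since $\Ex\int\psi_j=(s_{j+1}-s_{j-1})/2\le1/N$, we obtain
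\[
|\partial_j\Phi_\s u(x)|^2\le\frac1N\,\Ex\int_0^1\psi_j(s)\,|\nabla u(G_\s(x))(s)|^2ds .
\]
Sum over $j$ using \eqref{psi} and integrate against $q_\s$.

(ii) Here
\[
\partial_j\Phi_\theta(v\circ\pi_N)(x)=\Ex\sum_{i=1}^{N-1}\psi_j(i/N)\,(\partial_iv)(\pi_NG_\theta(x)).
\]
For $1\le i\le N-1$, the value $\Lambda_j(i/N)$ is $1-\theta$ if $i=j-1$, is
$\theta$ if $i=j$, and is $0$ otherwise. So $\Ex\sum_i\psi_j(i/N)\le1$, and the
square of the derivative is at most
$\Ex\sum_i\psi_j(i/N)|\partial_iv|^2(\pi_NG_\theta(x))$. Sum over $j$ and
integrate against $q_\theta$, noting that $\pi_NG_\theta(x)$ then has law $q_N$.
\end{proof}

To return from finite dimensions to $\G$ we average over $\theta$. Let
$\sigma(d\theta,dx)=d\theta\,q_\theta(dx)$ and define the contraction
\[
\A:L^2(\sigma)\to L^2(\Qb),\qquad \A Y(g)=\int_0^1Y(\theta,\pi_\theta g)\,d\theta .
\]
Call a Borel function $Y$ on $(0,1)\times\R^N$ \emph{regular} if it is $C^1$ in
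$x$ and both $Y$ and $\nabla_xY$ are bounded.

\begin{lemma}\label{avg}
If $Y$ is regular, then $\A Y\in\C$ and $\E(\A Y)=N\int|\nabla_xY|^2d\sigma$.
\end{lemma}

\begin{proof}
Almost every $s\in(0,1)$ equals $(j-1+\theta)/N$ for exactly one pair
$(j,\theta)$, and $ds=d\theta/N$. So $\A Y$ is well defined on $L^2(0,1)$.
Differentiating under the integral gives the G\^ateaux gradient
\[
\nabla\A Y(g)\Big(\frac{j-1+\theta}N\Big)=N\,\partial_jY(\theta,\pi_\theta g).
\]
It is bounded, and by dominated convergence it is continuous as a map from $L^2$
to $L^2$. Its squared norm is $N\int_0^1|\nabla_xY(\theta,\pi_\theta g)|^2d\theta$.
\end{proof}

Now put
\[
S_N=\int_0^1\Phi_\theta^*\Phi_\theta\,d\theta ,\qquad\text{that is,}\quad
S_Nu=\A Y\ \text{ with }\ Y(\theta,\cdot)=\Phi_\theta u .
\]
As an average of orthogonal projections, $S_N$ is self-adjoint and
$0\le S_N\le1$. The vector $\pi_NG_\theta(\pi_\theta g)$ is exactly \eqref{Kdef},
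with $B_i=D_i(i/N)$. Hence the operator $K_Nv(g)=\int v(x)K_N(g,dx)$ satisfies
\[
K_N=S_N\Phi_N^*,\qquad K_N^*=\Phi_NS_N .
\]
If $v$ is continuous, so is $K_Nv$, because convergence in $\G$ implies pointwise
convergence outside a countable set.

\begin{proposition}\label{contr}
For $u\in D(\E)$ and $v\in D(\E_N)$ we have $K_N^*u\in D(\E_N)$,
$K_Nv\in D(\E)$ and
\[
\E_N(K_N^*u)\le\E(u),\qquad \E(K_Nv)\le\E_N(v).
\]
\end{proposition}

\begin{proof}
Let $u\in\C$. Then $(\theta,x)\mapsto\Phi_\theta u(x)$ is regular, and Lemmas
\ref{avg} and \ref{cond}(i) give $S_Nu\in\C$ and $\E(S_Nu)\le\E(u)$. Another
application of Lemma \ref{cond}(i) gives $\E_N(\Phi_NS_Nu)\le\E(S_Nu)$. For
$v\in C^1_b(\R^{N-1})$, the function
$(\theta,x)\mapsto\Phi_\theta(v\circ\pi_N)(x)$ is regular, and Lemmas \ref{avg}
and \ref{cond}(ii) give the second inequality. Both inequalities extend from the
cores because $K_N$ is bounded on $L^2$ and the forms are closed.
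\end{proof}

\subsubsection{Comparison of the Semigroups and Proof of Theorem \ref{rate}}

Since $K_N^*1=1$, the measure $\Pi_N(dg,dx)=\Qb(dg)K_N(g,dx)$ is a coupling of
$\Qb$ and $q_N$. For $u\in L^2(\Qb)$ and $v\in L^2(q_N)$ let
\[
\Delta_N(u,v)^2=\int|u(g)-v(x)|^2\,d\Pi_N=\|u\|^2+\|v\|^2-2\langle u,K_Nv\rangle .
\]
Jensen's inequality gives $\|u-K_Nv\|\le\Delta_N(u,v)$. Moreover
\begin{equation}\label{det}
\|u-v\circ\pi_N\|\le\sqrt2\,\Delta_N(u,v).
\end{equation}
Indeed, with $w=v\circ\pi_N$ and $0\le S_N\le1$,
\[
\Delta_N(u,v)^2=\langle u-w,S_N(u-w)\rangle+\langle u,(1-S_N)u\rangle+\langle w,(1-S_N)w\rangle ,
\]
and the last two terms add up to at least
$\frac12\langle u-w,(1-S_N)(u-w)\rangle$.

\begin{proposition}\label{mono}
For all $u\in L^2(\Qb)$, $v\in L^2(q_N)$ and $t\ge0$,
\[
\Delta_N(P_tu,P^N_tv)^2+\int_0^t\E(P_ru-K_NP_r^Nv)\,dr\le\Delta_N(u,v)^2 .
\]
\end{proposition}

\begin{proof}
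Write $u_t=P_tu$ and $v_t=P_t^Nv$. For $t>0$, Proposition \ref{contr} yields
\begin{align*}
\frac d{dt}\Delta_N(u_t,v_t)^2
&=-2\E(u_t)-2\E_N(v_t)+2\E(u_t,K_Nv_t)+2\E_N(K_N^*u_t,v_t)\\
&=-\E(u_t-K_Nv_t)-\E_N(v_t-K_N^*u_t)\\
&\qquad+\big[\E(K_Nv_t)-\E_N(v_t)\big]+\big[\E_N(K_N^*u_t)-\E(u_t)\big]\\
&\le-\E(u_t-K_Nv_t).
\end{align*}
Integrate, using the strong continuity of both semigroups at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $f_k^N(x)=f_k(m_x)$. By Lemma \ref{dist},
$|f_k(g)-f_k^N(x)|\le\ell_k\eps_N^{1/p}$ for $\Pi_N$-almost all $(g,x)$. So
whenever $|u|\le1$,
\[
\Delta_N(f_ku,f_k^Nv)\le\Delta_N(u,v)+\ell_k\eps_N^{1/p}.
\]
By the Markov property
$U=P_{t_1}(f_1P_{t_2-t_1}(f_2\cdots P_{t_l-t_{l-1}}f_l))$, and likewise for
$U^N$. Starting from $\Delta_N(1,1)=0$ and alternating the last inequality with
Proposition \ref{mono}, we get
\begin{equation}\label{key}
\Delta_N(U,U^N)\le\ell\,\eps_N^{1/p}.
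\end{equation}
Together with \eqref{det} this proves \eqref{rates}.

For the lower bound take $f_1(\eta)=\inf_{x\in\Sigma_N}d_p(\eta,m_x)$. Then
$U^N=0$, and $\int U\,d\Pb=\int f_1\,d\Pb$. Let $J$ be the size of the largest
jump of the Dirichlet process $g$. Its location is uniform and independent of
$J$. The squared jumps of $g$ have expected sum $1/(1+\beta)$ and their sum is at
most $J$, so the mean of $J$ is at least $1/(1+\beta)$.

The quantile function of any $m_x$ is constant on each of the $N-1$ cells of
length $\eps_N/2$. With probability $1/2$ the largest jump lies in the middle
half of its cell. In that case any constant differs from $g$ by at least $J/2$
on the first or the last quarter of the cell, so that
$f_1(g)\ge\frac J2(\eps_N/8)^{1/p}$. Taking expectations gives the claim.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

Fix a countable family of $d_1$-Lipschitz functions $\Pe\to[-1,1]$ whose span is
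dense in $C(\Pe)$. We consider the countably many pairs $(U,U^N)$ in \eqref{U}
built from this family and rational times $0<t_1<\dots<t_l$. The corresponding
functionals separate laws on $C(\R_+,\Pe)$, so they generate the weak topology on
every compact set of laws. By Proposition \ref{tight} it is enough to prove
convergence for each such pair. We use \eqref{rates} and \eqref{key} with $p=1$.

\smallskip
(i) Let $\rho_N$ be the initial densities. The functions $\rho_N\circ\pi_N$ are
uniformly integrable under $\Qb$, hence weakly relatively compact in $L^1(\Qb)$.
By Lemma \ref{dist}, every limit point is a density of $\lambda$. So
$\lambda=\rho\,\Qb$ and $\rho_N\circ\pi_N\to\rho$ weakly. Since
$U^N\circ\pi_N\to U$ boundedly and in measure,
$\int U^N\rho_N\,dq_N\to\int U\rho\,d\Qb$.

\smallskip
(ii) By \eqref{rates}, $\sum_N\|U^N\circ\pi_N-U\|^2<\infty$. Hence
$U^N\circ\pi_N\to U$ almost everywhere.

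\smallskip
(iii) We use three standard facts about regular Dirichlet forms
\cite[Sections 2.1 and 4.2]{FOT}. Here $p_ru(\eta)=\mathbf E_\eta u(\mu_r)$ and
$\E_1=\E+\|\cdot\|^2$.
\begin{itemize}
\item[(a)] For bounded Borel $u$ and $r>0$, $p_ru$ is a quasi-continuous version
of $P_ru$.
\item[(b)] If $u$ is bounded and quasi-continuous, then $p_ru\to u$ quasi
everywhere as $r\to0$.
\item[(c)] Quasi-continuous $w\in D(\E)$ satisfy
$\operatorname{Cap}(|w|>a)\le\E_1(w)/a^2$. Consequently, quasi-continuous $w_N$
with $\sum_N\E_1(w_N)<\infty$ tend to $0$ quasi everywhere.
\end{itemize}
Fix a rational $c$ and put $u=|U-c|$, $v^N=|U^N-c|$. By (a), $u$ is
quasi-continuous. By the Feller property $v^N$ is continuous, and hence so is
$K_NP^N_rv^N$. Since $\Delta_N(u,v^N)\le\Delta_N(U,U^N)\le\ell\eps_N$,
Proposition \ref{mono} gives
\[
\sum_N\int_0^1\E_1(P_ru-K_NP_r^Nv^N)\,dr\le2\ell^2\sum_N\eps_N^2<\infty .
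\]
Choose $r_k\downarrow0$ at which the sum of the integrands is finite. By (a) and
(c), for every $k$ we have $K_NP^N_{r_k}v^N\to p_{r_k}u$ quasi everywhere.

Shifting all times in \eqref{U} by $r$ shows that
$|P^N_rU^N-U^N|\le\ell\,\omega(r)$ everywhere. Therefore
$v^N\le P_r^Nv^N+\ell\,\omega(r)$. For quasi every $\eta$, it follows from (b)
and Proposition \ref{tight} that
\[
\limsup_N\int|U^N(x)-c|\,K_N(\eta,dx)
\le\lim_k\big(p_{r_k}u(\eta)+\ell\,\omega(r_k)\big)=|U(\eta)-c| .
\]
Outside one set of capacity zero this holds for all rational $c$. Letting
$c\to U(\eta)$ we conclude that $\int|U^N(x)-U(\eta)|\,K_N(\eta,dx)\to0$. This is
the convergence in probability. The existence of the $x^N$ follows from it and
Lemma \ref{dist}. \qed

\section{Proof of Theorem \ref{MU}}\label{sec:MU}

\subsection{Integration by Parts}

Let $T=L^2(\G\times(0,1),\Qb\otimes ds)$. Let $\Theta\subset T$ be the span of
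the vector fields $\zeta(g)=w(g)\,\varphi\circ g$, where $w\in\C$ and $\varphi$
is smooth with $\varphi(0)=\varphi(1)=0$. For such a field put
\[
\dv\zeta=w\,V_\varphi+\langle\nabla w,\varphi\circ g\rangle_{L^2(0,1)} .
\]
The summand of \eqref{V} belonging to a gap $(a,b)$ is at most
$\frac12\int_a^b|\varphi''|$ in absolute value. Also
$\|\varphi'\|_\infty\le\int_0^1|\varphi''|$, since $\varphi'$ has a zero. Thus
\begin{equation}\label{Vbd}
|V_\varphi|\le(\beta+2)\int_0^1|\varphi''| .
\end{equation}
The integration by parts formula of \cite[Proposition 7.3]{vRS} states that
$\int\langle\nabla u,\varphi\circ g\rangle\,d\Qb=-\int u\,V_\varphi\,d\Qb$ for
cylinder functions $u$. By density and the product rule,
\begin{equation}\label{ibp}
\langle\nabla u,\zeta\rangle_T=-\langle u,\dv\zeta\rangle,\qquad u\in D(\E),\ \zeta\in\Theta .
\end{equation}
The function $F_f(g)=\int_0^1f(g(s))\,ds$ has gradient $f'\circ g$. So
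$F\in\Z$ implies $F\in\C$ and $\nabla F\in\Theta$, and \eqref{ibp} gives
$F\in D(L)$ with $LF=\dv\nabla F$.

Write $\Theta_0$ for the part of $\Theta$ with coefficients $w\in\Z$. It
consists of the fields $\sum_kw_k\nabla F_k$ with $w_k,F_k\in\Z$.

\begin{lemma}\label{core}
$\Z$ is a core of $\E$.
\end{lemma}

\begin{proof}
Let $D_0$ be the closure of $\Z$ in $D(\E)$. By weak compactness, $D_0$ contains
every $L^2$-limit of a sequence in $D_0$ of bounded energy. By polynomial
approximation it contains all $C^1$ functions of finitely many elements of $\Z$.
Hence it contains all $C^1_c$ functions of finitely many elements of $D_0$.

For $s\in(0,1)$ and $g\in\G$,
\[
\int_0^sg=\max_{c\in[0,1]}\Big(cs-\int_0^1(c-g)_+\Big),
\]
the maximum being attained at $c=g(s)$. Choose Neumann functions $f_{m,k}$ with
$|f_{m,k}'|\le1$ which are uniformly within $1/m$ of $z\mapsto-(k/m-z)_+$. Then
the functions
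\[
\frac1m\log\sum_{k=0}^m\exp\big(ks+mF_{f_{m,k}}(g)\big)
\]
lie in $D_0$ and converge uniformly to $\int_0^sg$. Their gradients are convex
combinations of the $f_{m,k}'\circ g$ and so have norm at most $1$. Thus
$g\mapsto\int_0^sg$ belongs to $D_0$. By linearity and density, so does
$g\mapsto\langle h,g\rangle$ for every $h\in L^2(0,1)$. Therefore $D_0$ contains
all cylinder functions.
\end{proof}

\subsection{The Meyers--Serrin Property}

\begin{theorem}\label{MS}
Let $u\in L^2(\Qb)$ satisfy
\begin{equation}\label{weak}
|\langle u,\dv\zeta\rangle|\le C\|\zeta\|_T\qquad\text{for all }\zeta\in\Theta_0 .
\end{equation}
Then $u\in D(\E)$ and $\E(u)\le C^2$.
\end{theorem}

By \eqref{Vbd}, the pair $(\zeta,\dv\zeta)\in T\times L^2(\Qb)$ depends
continuously on the coefficients $w\in D(\E)$. So Lemma \ref{core} extends
\eqref{weak} to all of $\Theta$. For the same reason $\Z$ may be replaced by any
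other core, such as the polynomials used in \cite{AvR}. We shall prove that
$\E(S_Nu)\le C^2$ for every $N$. This takes two lemmas, in which $N$ is fixed and
$\Sigma^\circ$ is the interior of $\Sigma=\Sigma_{N+1}\subset\R^N$.

\begin{lemma}\label{weakgrad}
Under \eqref{weak}, for every $\theta$ the function $\Phi_\theta u$ has a weak
gradient in $\Sigma^\circ$, and $N\int|\nabla\Phi_\theta u|^2dq_\theta\le C^2$.
\end{lemma}

\begin{proof}
We drop the index $\theta$ and also write $q$ for the density of $q_\theta$,
which is smooth and positive on $\Sigma^\circ$. Let
$h\in C_c^\infty(\Sigma^\circ,\R^N)$ and $\dv_qh=q^{-1}\dv(qh)$. By the Riesz
representation theorem it suffices to show that
\begin{equation}\label{goal}
|\langle u,(\dv_qh)\circ\pi\rangle|\le C N^{-1/2}\|h\|_{L^2(q)} .
\end{equation}

\emph{Step 1: lifting $h$.} For $x\in\Sigma^\circ$ let $\phi(x,\cdot)$ be the
piecewise linear function with values $0,h_1(x),\dots,h_N(x),0$ at
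$0,x_1,\dots,x_N,1$. Put $\phi(x,\cdot)=0$ for all other $x\in\R^N$. The gaps are
bounded below on the support of $h$. So there is $M$ such that $\phi$ is
$M$-Lipschitz on $\R^N\times[0,1]$ and $\partial_z\phi(x,\cdot)$ has total
variation at most $M$ for each $x$.

Define $\zeta(g)(s)=\phi(\pi g,g(s))$. For $g=G(x)$ this reads
$\zeta=\sum_jh_j(x)\psi_j$. By \eqref{psi} and Jensen's inequality,
\begin{equation}\label{zn}
\|\zeta\|_T^2\le\sum_j\int h_j^2\,dq\;\Ex\int_0^1\psi_j\le\frac1N\|h\|^2_{L^2(q)} .
\end{equation}
For $w\in\C$, formula \eqref{dPhi} gives
\begin{equation}\label{zd}
\langle\nabla w,\zeta\rangle_T=\int h\cdot\nabla\Phi w\,dq=-\langle w,(\dv_qh)\circ\pi\rangle .
\end{equation}

\emph{Step 2: approximation by fields in $\Theta$.} Let $\phi_m$ be a
mollification of $\phi$ in $x$ at scale $1/m$. For large $m$ put
\[
\pi^mg=\Big(m\int_{s_j}^{s_j+1/m}g\Big)_{j=1}^N,\qquad
b_{m,k}(z)=\binom mkz^k(1-z)^{m-k},
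\]
and
\[
\zeta_m(g)=\sum_{k=1}^{m-1}\phi_m(\pi^mg,k/m)\;b_{m,k}\circ g\ \in\Theta .
\]
Thus $\zeta_m(g)=\varphi_{m,g}\circ g$, where $\varphi_{m,g}$ is the $m$-th
Bernstein polynomial of $\phi_m(\pi^mg,\cdot)$. Right continuity gives
$\pi^mg\to\pi g$, and Bernstein approximation is uniform on $M$-Lipschitz
functions. Hence $\zeta_m\to\zeta$ boundedly and pointwise, and so in $T$.

By linearity of $\varphi\mapsto V_\varphi$,
\[
\dv\zeta_m(g)=V_{\varphi_{m,g}}(g)+\sum_{j=1}^N\sum_{k=1}^{m-1}
\partial_j\phi_m(\pi^mg,k/m)\;m\int_{s_j}^{s_j+1/m}b_{m,k}(g(s))\,ds .
\]
The double sum is bounded by $NM$, because $b_{m,k}\ge0$ and
$\sum_kb_{m,k}\le1$. Let $a_0,\dots,a_{m-2}$ be the second differences of the
sequence $k\mapsto\phi_m(\pi^mg,k/m)$. Then
$\varphi_{m,g}''=m(m-1)\sum_ka_kb_{m-2,k}$, so
$\int|\varphi''_{m,g}|\le m\sum_k|a_k|\le M$. By \eqref{Vbd},
\[
|\dv\zeta_m|\le(\beta+2+N)M\qquad\text{uniformly in }m .
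\]

\emph{Step 3: the limit.} For $w\in\C$, \eqref{ibp} and \eqref{zd} give
\[
\langle w,\dv\zeta_m\rangle=-\langle\nabla w,\zeta_m\rangle_T\longrightarrow
\langle w,(\dv_qh)\circ\pi\rangle .
\]
In view of the uniform bound, $\dv\zeta_m\to(\dv_qh)\circ\pi$ weakly in
$L^2(\Qb)$. Passing to the limit in \eqref{weak} and using \eqref{zn} proves
\eqref{goal}.
\end{proof}

\begin{lemma}\label{weakavg}
Let $Y\in L^2(\sigma)$ have a weak gradient $\nabla_xY\in L^2(\sigma)$ in
$\Sigma^\circ$. Then $\A Y\in D(\E)$ and
$\E(\A Y)\le N\int|\nabla_xY|^2d\sigma$.
\end{lemma}

\begin{proof}
All norms in this proof are those of $L^2(\sigma)$. The operator $\A$ is bounded
and $\E$ is lower semicontinuous. So, by truncation, we may assume that $Y$ is
bounded and vanishes for $\theta$ outside a compact interval $I\subset(0,1)$. By
Lemma \ref{avg} it suffices to find regular $Y_\delta\to Y$ with
$\limsup_{\delta\to0}\|\nabla_xY_\delta\|\le\|\nabla_xY\|$.

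Under $q_\theta$ the gaps $y_0,\dots,y_N$ are Dirichlet with parameters
$\alpha_j(\theta)$ adding up to $\beta$. Take independent Gamma variables $\xi$
of shape $\beta$ and $\xi_0,\dots,\xi_N$ of shape $\delta$. Define a random affine
map $R$ of $\Sigma$ into $\Sigma^\circ$ by its action on the gaps,
\[
y_j\longmapsto\frac{\xi y_j+\xi_j}{\xi+\xi_0+\dots+\xi_N}.
\]
Its linear part is a multiple of the identity by a factor in $(0,1)$, and
$R\to\mathrm{id}$ in probability as $\delta\to0$.

If $x$ has law $q_\theta$ and is independent of $R$, the $\xi y_j$ are
independent Gamma variables of shapes $\alpha_j$. So $Rx$ has Dirichlet gaps with
parameters $\alpha_j+\delta$. For $\theta\in I$ the density of its law with
respect to $q_\theta$ is therefore at most
\[
c_\delta=\sup_{\theta\in I}\frac{\Gamma(\beta+(N+1)\delta)}{\Gamma(\beta)}
\prod_{j=0}^N\frac{\Gamma(\alpha_j)}{\Gamma(\alpha_j+\delta)},
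\qquad\text{and } c_\delta\to1\text{ as }\delta\to0 .
\]
Choose a compact $\Sigma_\delta\subset\Sigma^\circ$ such that the event
$\Omega_\delta=\{R(\Sigma)\subset\Sigma_\delta\}$ has probability at least
$1-\delta$. For $W$ supported in $\theta\in I$ put
\[
T_\delta W(\theta,x)=\Ex\big[1_{\Omega_\delta}W(\theta,Rx)\big].
\]
Then $\|T_\delta W\|^2\le c_\delta\|1_{\Sigma_\delta}W\|^2$. Moreover
$T_\delta W\to W$, first for $W$ continuous on $I\times\Sigma$ and then for all
square integrable $W$ by density.

On $I$ times a neighbourhood of $\Sigma_\delta$, the density of $\sigma$ is
bounded above and below. Hence a sufficiently fine mollification $W_\delta$ of
$1_\Sigma Y$ in $x$ satisfies
\[
\|1_{\Sigma_\delta}(W_\delta-Y)\|+\|1_{\Sigma_\delta}\nabla_x(W_\delta-Y)\|\le\delta .
\]
The function $Y_\delta=T_\delta W_\delta$ is regular and converges to $Y$.
Finally $|\nabla_xY_\delta|\le T_\delta|\nabla_xW_\delta|$, whence
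$\|\nabla_xY_\delta\|\le\sqrt{c_\delta}\,(\|\nabla_xY\|+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MS}]
Lemmas \ref{weakgrad} and \ref{weakavg}, with $Y(\theta,\cdot)=\Phi_\theta u$,
give $S_Nu\in D(\E)$ and $\E(S_Nu)\le C^2$. Since
$\|G_\theta(\pi_\theta g)-g\|_{L^1}\le1/N$, we have $S_Nw\to w$ uniformly for
$w\in C(\G)$. The $S_N$ are contractions, so $S_Nu\to u$ in $L^2(\Qb)$. The claim
follows from the lower semicontinuity of $\E$.
\end{proof}

\subsection{Markovian Extensions}

The last step is the usual one, cf.\ \cite{Eb}; we include it for completeness.
Let $\tilde L$ be a self-adjoint extension of $L|_{\Z}$ with sub-Markovian
semigroup $\tilde P_t$ and form $\tilde\E$. The two forms agree on $\Z$, so
$\tilde\E$ extends $\E$ by Lemma \ref{core}. We must show that
$D(\tilde\E)\subset D(\E)$.

Since $L1=0$, we have $\tilde P_t1=1$. So there are symmetric probability
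measures $\kappa_t$ on $\G\times\G$ with
$\int a(g)b(g')\,d\kappa_t=\langle a,\tilde P_tb\rangle$. Let $u\in D(\tilde\E)$
and $\zeta=\sum_kw_k\nabla F_k\in\Theta_0$, and put
\[
Z(g,g')=\sum_kw_k(g)\big(F_k(g')-F_k(g)\big).
\]
We expand the products below and use that $(\tilde P_tF-F)/t\to LF$ in $L^2$ for
$F\in\Z$, together with
$L(F\tilde F)=FL\tilde F+\tilde FLF+2\langle\nabla F,\nabla\tilde F\rangle$. As
$t\to0$ this gives
\begin{align*}
\frac1{2t}\int\big(u(g')-u(g)\big)Z\,d\kappa_t
&\longrightarrow\frac12\sum_k\big\langle u,\,F_kLw_k-L(w_kF_k)-w_kLF_k\big\rangle
=-\langle u,\dv\zeta\rangle,\\
\frac1{2t}\int Z^2\,d\kappa_t
&\longrightarrow\sum_{k,k'}\int w_kw_{k'}\langle\nabla F_k,\nabla F_{k'}\rangle\,d\Qb=\|\zeta\|_T^2 .
\end{align*}
By the spectral theorem,
$\frac1{2t}\int(u(g')-u(g))^2d\kappa_t\le\tilde\E(u)$. The Cauchy--Schwarz
inequality now yields \eqref{weak} with $C=\tilde\E(u)^{1/2}$, and Theorem
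\ref{MS} gives $u\in D(\E)$. Hence $\tilde\E=\E$ and $\tilde L=L$. \qed

\end{document}
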